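\documentclass{amsart}

\usepackage{lmodern,amssymb,mathtools,enumerate,tikz,tikz-cd,microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Alg}{\mathsf{Alg}_{\cE_k}(\Top)}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
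\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Unique factorization of little cubes and $\cE_k$-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Klang, Kupers and Miller that the free $\cE_{k+m}$-algebra on a point is built, as an $\cE_k$-algebra, from disk bundles over configuration spaces. It rests on the observation that a configuration of little $(k+m)$-cubes factors uniquely into irreducible ones under the action of the little $k$-cubes.
\end{abstract}

\maketitle

\section{Introduction}

A cell structure on an algebra over the little $k$-cubes operad $\cE_k$ is a presentation of it by generators and relations that is suited to homotopy theory; see \cite{GKRW}. Klang, Kupers and Miller \cite{KKM} found such a presentation for the free $\cE_{k+m}$-algebra on a point. The aim of this paper is to show that it can be read off from the cubes themselves, without resolving the algebra.

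Fix $k,m \geq 1$. As in \cite{KKM}, our operads are non-unital, and $\bfE_k(X)$ is the free $\cE_k$-algebra on a space $X$. Given a pair of spaces $(Y,X)$, an $\cE_k$-algebra $\bfA$ and a map $X \to \bfA$, we say that the pushout
\[\begin{tikzcd} \bfE_k(X) \rar \dar & \bfA \dar \\ \bfE_k(Y) \rar & \bfA' \end{tikzcd}\]
in $\Alg$ is obtained from $\bfA$ by \emph{attaching} $(Y,X)$. An \emph{$\cE_k$-cell} of dimension $d$ is the case $(Y,X) = (D^d,\partial D^d)$.

\begin{theorem}[{\cite[Theorem 1.1]{KKM}}]\label{thm:cells}
As an $\cE_k$-algebra, $\bfE_{k+1}(\ast)$ is weakly equivalent to one built from $\varnothing$ by successively attaching a single $\cE_k$-cell in each of the dimensions $0,k,2k,\ldots$.
\end{theorem}

This refines James' cell structure on $\Omega\Sigma S^k$ \cite{James}. For $m>1$ the disks are replaced by disk bundles. Write $\I = (0,1)$, and write $F_r(M)$ and $C_r(M) = F_r(M)/\fS_r$ for the ordered and unordered configuration spaces of $r$ points in $M$. For $r \geq 1$, let $D_r$ and $S_r$ be the unit disk and sphere bundles of the Euclidean vector bundle
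\[F_r(\I^m) \times_{\fS_r} \{v \in (\bR^k)^r \mid v_1+\cdots+v_r = 0\} \lra C_r(\I^m),\]
which is called $k\phi_{m,r}$ in \cite{KKM}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{KKM}}]\label{thm:main}
There are $\cE_k$-algebras $\varnothing = \bfA_0 \to \bfA_1 \to \cdots$ such that $\bfA_r$ is obtained from $\bfA_{r-1}$ by attaching $(D_r,S_r)$, and $\colim_r \bfA_r$ is weakly equivalent to $\bfE_{k+m}(\ast)$ as an $\cE_k$-algebra.
\end{theorem}

We deduce it from a statement which holds up to isomorphism. Let $\bfR_r$ be the $\cE_k$-subalgebra of $\bfR \coloneqq \bfE_{k+m}(\ast)$ generated by the configurations of at most $r$ cubes, with the subspace topology.

\begin{theorem}\label{thm:strict}
For each $r \geq 1$, the algebra $\bfR_r$ is obtained from $\bfR_{r-1}$ by attaching the CW pair $(T_r,\partial T_r)$ of Definition \ref{def:tight}. Moreover $\bfR = \colim_r \bfR_r$. In particular, $\bfR$ and all $\bfR_r$ are cofibrant $\cE_k$-algebras.
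\end{theorem}

The reason is that two overlapping boxes intersect in a box. This forces $\bfR$ to be a free $\cE_k$-algebra once topologies are forgotten, and a compactness argument restores the topology. To pass from $(T_r,\partial T_r)$ to $(D_r,S_r)$, we shrink the cubes to their centers and cover a configuration space by two open sets. The proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:disks}. In Section \ref{sec:mm} we also recover the comparison with the May-Milgram filtration.

The proof in \cite{KKM}, the only earlier one we know of, uses a derived version of $\bfR_r$. It develops a theory of rank completion for graded algebras, computes the completion by a monadic bar resolution, and identifies the geometric realization by a microfibration argument. Theorem \ref{thm:strict} makes these three steps unnecessary. We keep from \cite{KKM} the idea of filtering by the cardinality of the generators, the configuration spaces $\bfC^{[r]}$, the square of Lemma \ref{lem:cover}, and the concluding induction.

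\begin{remark}
The elementary ingredients have precedents. Shrinking cubes until they decompose goes back to Dunn's proof of the additivity theorem \cite{Dunn}, and Barata and Moerdijk use common refinements of decompositions into strips in their proof of that theorem \cite{BaM}. For $k=1$, Kranhold \cite[Section 3]{Kranhold} obtains cell structures on configuration spaces of clusters from a unique factorization into ``entanglement types''. Guerra and Salvatore \cite[Section 3]{GS} build a cellular model for the $\cE_2$-algebra $\mathbb{N}$ by attaching cells along the decomposable elements, using the Fulton--MacPherson operad.
\end{remark}

\tableofcontents

\section{Recollections on homotopy pushouts of algebras}\label{sec:recollections}

Let $\Top$ be the category of compactly generated weakly Hausdorff spaces. A \emph{box} in $\I^k$ is a product of $k$ non-empty open subintervals of $\I$. We identify a box $Q$ with the map $\I^k \to Q$ which is an increasing affine bijection in each coordinate. For $n \geq 1$, $\cE_k(n)$ is the space of $n$-tuples of disjoint boxes, topologized by the endpoints of the intervals, and $\cE_k(0) = \varnothing$. Thus a point of $\bfE_k(X)$ is a non-empty finite set of disjoint boxes, each labeled by a point of $X$.

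The category $\Alg$ has a model structure whose weak equivalences and fibrations are the weak homotopy equivalences and Serre fibrations of underlying spaces \cite[Section 4]{BM}. Hence $\bfE_k$ is a left Quillen functor. We use the following standard properties of homotopy colimits, which hold in every model category; see \cite{Hirschhorn} for background.

\begin{enumerate}[(H1)]
\item A pushout of cofibrant objects along a cofibration is a homotopy pushout. The colimit of a sequence of cofibrations between cofibrant objects is a homotopy colimit.
\item Being homotopy cocartesian is invariant under objectwise weak equivalences of squares. If the left one of two adjacent squares is homotopy cocartesian, then the right one is so if and only if their composite is.
\item Left Quillen functors preserve weak equivalences between cofibrant objects, and homotopy cocartesian squares of cofibrant objects.
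\end{enumerate}

\section{Unique factorization}\label{sec:factorization}

In this section we prove Theorem \ref{thm:strict}. We reserve the word ``box'' for boxes in $\I^k$, and call a box in $\I^k \times \I^m$ a \emph{cube}. The \emph{shadow} of a cube is its projection to $\I^k$. The \emph{hull} of a non-empty finite set of cubes is the smallest box containing their shadows.

A point $x \in \bfR$ is a non-empty finite set of disjoint cubes. Write $Qx$ for its image under $Q \times \mathrm{id}_{\I^m}$. The $\cE_k$-algebra structure on $\bfR$ is
\[(Q_1,\ldots,Q_n;x_1,\ldots,x_n) \longmapsto Q_1x_1 \cup \cdots \cup Q_nx_n.\]

\begin{definition}
An \emph{enclosure} of $x \in \bfR$ is a set of disjoint boxes such that each shadow of $x$ lies in one of the boxes and each box contains a shadow. For a box $Q$ of an enclosure, the \emph{piece} $x_Q \in \bfR$ is defined by requiring $Qx_Q$ to be the set of cubes of $x$ lying over $Q$. We call $x$ \emph{irreducible} if $\{\I^k\}$ is its only enclosure, and write $P \subset \bfR$ for the set of irreducible elements.
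\end{definition}

An enclosure \emph{refines} another if each of its boxes lies in a box of the other. This is a partial order on the enclosures of $x$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\fill[blue!8] (0.3,0) rectangle (1.9,4);
\fill[blue!8] (2.4,0) rectangle (3.7,4);
\draw (0,0) rectangle (4,4);
\draw[fill=white] (0.3,0.4) rectangle (1.1,1.2);
\draw[fill=white] (0.8,1.7) rectangle (1.6,2.4);
\draw[fill=white] (1.3,2.9) rectangle (1.9,3.6);
\draw[fill=white] (2.4,0.6) rectangle (3.2,1.5);
\draw[fill=white] (2.8,2.2) rectangle (3.7,3.2);
\draw[line width=2pt] (0.3,0) -- (1.9,0);
\draw[line width=2pt] (2.4,0) -- (3.7,0);
\node[below] at (2,-.1) {$\I^k$};
\node[left] at (0,2) {$\I^m$};
\end{tikzpicture}
\caption{An element of $\bfR_3 \setminus \bfR_2$ for $k=m=1$. The two thick intervals form its finest enclosure.}
\end{figure}

\begin{lemma}\label{lem:factor}
Every $x \in \bfR$ has an enclosure which refines all others, and the action map $\bfE_k(P) \to \bfR$ is a bijection.
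\end{lemma}

\begin{proof}
An enclosure has at most as many boxes as $x$ has cubes. Take one with as many boxes as possible, and replace each box by the hull of the cubes over it. The resulting enclosure $\cQ$ is minimal. Indeed, a refinement has at least one box in each $Q \in \cQ$, hence exactly one, and that box contains the hull $Q$. Any two enclosures have a common refinement, given by those intersections of a box of the first with a box of the second which contain a shadow. So $\cQ$ refines every enclosure, and is the only minimal one.

The preimages of $x$ in $\bfE_k(P)$ are the enclosures of $x$ whose pieces are all irreducible. To refine an enclosure is to choose an enclosure of each piece, so these are exactly the minimal enclosures.
\end{proof}

Let $P_r \subset P$ consist of the elements with exactly $r$ cubes. If we forget topologies, the lemma says that $\bfR$ is the free $\cE_k$-algebra on $P$. An element with at most $r$ cubes has only pieces with at most $r$ cubes, so $\bfR_r$ is the free $\cE_k$-algebra on $P_1 \sqcup \cdots \sqcup P_r$. Explicitly, $x$ lies in $\bfR_r$ if and only if it has an enclosure with at most $r$ cubes over each box.

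\begin{definition}\label{def:tight}
Let $T_r \subset \bfR$ be the space of configurations of exactly $r$ cubes whose hull is $\I^k$, and let $\partial T_r = T_r \cap \bfR_{r-1}$.
\end{definition}

An element of $T_r$ lies in $\partial T_r$ precisely when it has an enclosure with at least two boxes. Therefore $T_r \setminus \partial T_r = P_r$.

\begin{lemma}\label{lem:cw}
The subspace $T_r \subset \bfR$ is closed, and $(T_r,\partial T_r)$ is a CW pair.
\end{lemma}

\begin{proof}
Let $U \subset \bR^{2r(k+m)}$ be the space of $r$-tuples of cubes, which may overlap, with the endpoints as coordinates. Cut $U$ by the hyperplanes $u=u'$, where $u$ and $u'$ are two of the coordinates or the constants $0,1$, and by the hyperplanes on which a side has length $1/q$ for an integer $q \geq 1$. The subset $U_q$ where all sides have length $\geq 1/q$ is a compact convex polytope meeting finitely many of these hyperplanes, so they subdivide it into a finite polytopal complex. Each $U_q$ is a subcomplex of $U_{q+1}$ and their interiors in $U$ cover $U$, so $U$ is a CW complex.

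Consider three conditions on a tuple: the cubes are disjoint; their hull is $\I^k$; they can be partitioned into at least two sets with disjoint hulls. Each is built from finitely many inequalities $u \leq u'$ using ``and'' and ``or'', so each defines a closed subcomplex. The group $\fS_r$ permutes the cells linearly. It permutes the cells of the first subcomplex freely, because it acts freely on tuples of disjoint cubes and a permutation preserving a cell fixes its barycenter. Imposing the first two conditions, or all three, and dividing by $\fS_r$ gives $T_r$ and $\partial T_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
We verify that the square
\begin{equation}\label{eq:strict}
\begin{tikzcd} \bfE_k(\partial T_r) \rar \dar & \bfR_{r-1} \dar \\ \bfE_k(T_r) \rar & \bfR_r \end{tikzcd}
\end{equation}
has the universal property of a pushout. Suppose that a map of algebras $f \colon \bfR_{r-1} \to \bfB$ and a map of spaces $g \colon T_r \to \bfB$ agree on $\partial T_r$. By freeness there is a unique function $h \colon \bfR_r \to \bfB$ which respects the $\cE_k$-action, equals $f$ on $P_1,\ldots,P_{r-1}$, and equals $g$ on $P_r$. It equals $f$ on all of $\bfR_{r-1}$, and therefore equals $g$ on $T_r = P_r \cup \partial T_r$. It remains to see that $h$ is continuous.

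The action map
\[\mu \colon \bfE_k(T_1 \sqcup \cdots \sqcup T_r) \lra \bfR_r\]
is surjective, and $h\mu$ is continuous because it is the map of algebras induced by the continuous maps $h|_{T_i}$. So it suffices to show that $\mu$ is closed. Both spaces are metrizable, so we need only show that a sequence whose image converges has a convergent subsequence. After discarding finitely many terms, the images have a fixed number $n$ of cubes, all with sides $\geq \epsilon$ for some $\epsilon>0$. Each side length of a cube of $Qx$ is the product of a side length of $Q \times \I^m$ and one of a cube of $x$, and both factors are at most $1$. Since labels are non-empty, each term of our sequence thus has at most $n$ boxes, and all its boxes and all cubes in their labels have sides $\geq \epsilon$. These conditions define a compact subspace, as disjointness of boxes is a closed condition and the $T_i$ are closed.

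Finally, $\bfR$ is the topological disjoint union of the spaces $\bfR(n)$ of configurations of $n$ cubes, and $\bfR(n) \subset \bfR_n$. Hence compatible maps of algebras out of the $\bfR_r$ glue to a continuous map of algebras out of $\bfR$, that is, $\bfR = \colim_r \bfR_r$. Cofibrancy follows from Lemma \ref{lem:cw}, since $\bfR_0 = \varnothing$.
\end{proof}

\section{From cubes to disk bundles}\label{sec:disks}

We next replace cubes by points. The operad $\cE_k$ acts on $\bfC \coloneqq \bigsqcup_{n \geq 1} C_n(\I^k \times \I^m)$ by the same formula as on $\bfR$, and taking centers is a map of algebras $c \colon \bfR \to \bfC$.

\begin{definition}[\cite{KKM}]
The subalgebra $\bfC^{[r]} \subset \bfC$ consists of the configurations with at most $r$ points over each point of $\I^k$.
\end{definition}

\begin{lemma}\label{lem:centers}
The map $c$ is a homotopy equivalence, and restricts to homotopy equivalences $\bfR_r \to \bfC^{[r]}$.
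\end{lemma}

\begin{proof}
We treat the first claim as the case $r=\infty$ of the second. Cubes whose centers lie over the same point of $\I^k$ lie over the same box of any enclosure, so $c(\bfR_r) \subset \bfC^{[r]}$. Note also that $\bfR_r$ is closed under shrinking cubes.

Call $\delta>0$ \emph{admissible} for $\xi \in \bfC^{[r]}$ if the cubes with sides $\delta$ centered at the points of $\xi$ form an element of $\bfR_r$. Smaller numbers are then admissible too. Choose disjoint boxes around the distinct projections to $\I^k$ of the points of $\xi$. These enclose all sufficiently small cubes centered near the points of $\xi$, so a single $\delta$ is admissible on a neighborhood of $\xi$. A partition of unity now gives a continuous admissible function $\delta(\xi)$, and hence a section $s \colon \bfC^{[r]} \to \bfR_r$ of $c$.

The configurations $x$ and $sc(x)$ have the same centers. Shrinking both linearly to the configuration of intersections of their concentric cubes gives a homotopy from the identity of $\bfR_r$ to $sc$.
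\end{proof}

Fix $r \geq 1$. Put $Z = C_r(\I^k \times \I^m)$, and let $V = Z \cap \bfC^{[r-1]}$ be the open subset where the points do not all lie over one point of $\I^k$. With $z$ the center of $\I^k$, define
\[\iota \colon (D_r,S_r) \lra (Z,V), \qquad [y,v] \longmapsto \{(z+v_i/4,\,y_i) \mid 1 \leq i \leq r\}.\]

\begin{lemma}\label{lem:cover}
The square of spaces
\[\begin{tikzcd} S_r \rar{\iota} \dar & V \dar \\ D_r \rar{\iota} & Z \end{tikzcd}\]
is homotopy cocartesian.
\end{lemma}

\begin{proof}
Let $W \subset Z$ be the open subset where the $r$ points have distinct projections to $\I^m$. Then $Z = V \cup W$, so the manifold $Z$ is the homotopy pushout of $W \leftarrow V \cap W \to V$ \cite[Proposition 4G.2]{Hatcher}. With $\Delta$ the diagonal copy of $\I^k$, we have
\[W = F_r(\I^m) \times_{\fS_r} (\I^k)^r, \qquad V \cap W = F_r(\I^m) \times_{\fS_r} \big((\I^k)^r \setminus \Delta\big).\]
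The map $v \mapsto (z+v_i/4)_i$ is an $\fS_r$-equivariant homotopy equivalence from the unit disk to $(\I^k)^r$, by convexity. It is also one from the unit sphere to $(\I^k)^r \setminus \Delta$: an inverse is given by projecting orthogonally to $\{\sum v_i = 0\}$ and normalizing, and the straight-line homotopy avoids $\Delta$. So $D_r \to W$ and $S_r \to V \cap W$ are homotopy equivalences.
\end{proof}

\begin{proposition}\label{prop:square}
The square of $\cE_k$-algebras
\[\begin{tikzcd} \bfE_k(S_r) \rar \dar & \bfC^{[r-1]} \dar \\ \bfE_k(D_r) \rar & \bfC^{[r]} \end{tikzcd}\]
induced by $\iota$ is homotopy cocartesian, and $\bfC$ is the homotopy colimit of the $\bfC^{[r]}$.
\end{proposition}

\begin{proof}
The square is the composite
\[\begin{tikzcd} \bfE_k(S_r) \rar \dar & \bfE_k(V) \rar \dar & \bfC^{[r-1]} \dar \\ \bfE_k(D_r) \rar & \bfE_k(Z) \rar & \bfC^{[r]}. \end{tikzcd}\]
The spaces $S_r$, $D_r$, $V$ and $Z$ are smooth manifolds, possibly with boundary, and hence CW complexes. So the left square is homotopy cocartesian by Lemma \ref{lem:cover} and (H3).

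The map $(Q,x) \mapsto Qx$ is a homeomorphism
\[\cE_k(1) \times (T_r,\partial T_r) \lra (\bfR(r),\bfR(r) \cap \bfR_{r-1}),\]
whose inverse takes the hull and the piece over it. As $\cE_k(1)$ is convex, Lemma \ref{lem:centers} shows that $c$ restricts to homotopy equivalences $T_r \to Z$ and $\partial T_r \to V$. Thus $c$ gives an objectwise weak equivalence from \eqref{eq:strict} to the right square, which is therefore homotopy cocartesian by Theorem \ref{thm:strict} and (H1). The first claim follows by (H2). The second follows from Lemma \ref{lem:centers}, since $\bfR$ is the homotopy colimit of the $\bfR_r$ by Theorem \ref{thm:strict} and (H1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cells}]
We construct the $\bfA_r$ together with compatible weak equivalences $f_r \colon \bfA_r \to \bfC^{[r]}$, starting from $\bfA_0 = \varnothing = \bfC^{[0]}$. They will be cofibrant, since $(D_r,S_r)$ is a CW pair.

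Given $f_{r-1}$, choose $a \colon S_r \to \bfA_{r-1}$ and a homotopy from $\iota|_{S_r}$ to $f_{r-1}a$. Extend it to a homotopy of maps of pairs $(D_r,S_r) \to (\bfC^{[r]},\bfC^{[r-1]})$ from $\iota$ to a map $\iota'$. The squares of algebras induced by $\iota$ and $\iota'$ both map by objectwise weak equivalences to the one induced by the homotopy. So the square induced by $\iota'$ is homotopy cocartesian by Proposition \ref{prop:square}. Define $\bfA_r$ by attaching $(D_r,S_r)$ to $\bfA_{r-1}$ along $a$. This is a homotopy pushout by (H1), so the map $f_r \colon \bfA_r \to \bfC^{[r]}$ given by $f_{r-1}$ and $\iota'$ is a weak equivalence.

Passing to homotopy colimits, we obtain weak equivalences of $\cE_k$-algebras
\[\colim_r \bfA_r \overset{\simeq}{\lra} \bfC \overset{\simeq}{\longleftarrow} \bfE_{k+m}(\ast).\]
This proves Theorem \ref{thm:main}. If $m=1$ then $C_r(\I)$ is contractible, so Proposition \ref{prop:square} remains true with $(D_r,S_r)$ replaced by a fiber $(D^{k(r-1)},\partial D^{k(r-1)})$. The same induction then proves Theorem \ref{thm:cells}.
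\end{proof}

The proof also gives the description of the stages found in \cite[Section 4]{KKM}.

\begin{corollary}\label{cor:stages}
There are weak equivalences of $\cE_k$-algebras $\bfA_r \to \bfC^{[r]} \leftarrow \bfR_r$, compatible as $r$ varies.
\end{corollary}

\begin{remark}
In the conventions of \cite{KKM}, the operad acting on spaces is $\cO = |\mathrm{Sing}\,\cE_k|$. This makes no difference. The counit $\cO \to \cE_k$ is a weak equivalence of operads whose spaces are free $\fS_n$-CW complexes (for $\cE_k$, by the proof of Lemma \ref{lem:cw}), so restriction along it is a right Quillen equivalence \cite[Theorem 4.4]{BM}. Restriction therefore preserves homotopy colimits, and $\cO(X) \to \bfE_k(X)$ is a weak equivalence for every CW complex $X$; the same holds with $k+m$ in place of $k$. So Proposition \ref{prop:square} holds for $\cO$-algebras, and the induction above applies unchanged.
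\end{remark}

\section{Comparison with the May-Milgram filtration}\label{sec:mm}

This section is not needed for the preceding results. We use the cofibrancy of $\bfR_r$ to compute its delooping directly.

Write $S^k = \bR^k/(\bR^k \setminus \I^k)$. The model for $\Omega^m\Sigma^m S^k$ due to Milgram and May \cite{Milgram,May} is the space of finite configurations in $\I^m$ with labels in $S^k$, in which a point labeled by the base point is deleted. The $r$th stage $\cM_r$ of its filtration consists of the configurations of at most $r$ points. Thus $\cM_0 = \ast$, and $\cM_r$ is obtained from $\cM_{r-1}$ by gluing on $F_r(\I^m) \times_{\fS_r} ([0,1]^k)^r$ along its fiberwise boundary.

The functor $\Omega^k \colon \Top_* \to \Alg$ preserves fibrations and weak equivalences. It has a left adjoint $L$, where $L\bfA$ is the quotient of $\Sigma^k \bfA_+$ by the relations which make $\bfA \to \Omega^k L\bfA$ a map of algebras. So $L$ is left Quillen, and $L\bfE_k(X) = \Sigma^k X_+$. We take its left derived functor as our model for the $k$-fold delooping; \cite{KKM} use the $k$-fold bar construction instead. By Theorem \ref{thm:strict} and Corollary \ref{cor:stages}, the delooping of $\bfA_r$ and of $\bfC^{[r]}$ is $L\bfR_r$.

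\begin{theorem}[{cf.\ \cite[Theorem 5.2]{KKM}}]
There are weak equivalences $\tau_r \colon L\bfR_r \to \cM_r$, compatible as $r$ varies.
\end{theorem}

\begin{proof}
We use the collapse map familiar from \cite{May}. For $x = \{Q_i \times Q_i'\}_i \in \bfR_r$ and $t \in [0,1]^k$, let $\sigma(x)(t)$ consist of the centers of those $Q_i'$ for which $t \in Q_i$, with labels $Q_i^{-1}(t)$. There are at most $r$ such indices $i$, and the corresponding $Q_i'$ are disjoint, so $\sigma(x)(t) \in \cM_r$. To check continuity, number the cubes locally. For a set $J$ of at most $r$ indices, consider the closed set of $(x,t)$ such that $t \notin Q_i$ for $i \notin J$ and the $Q_i'$ with $i \in J$ are disjoint. These finitely many sets cover the domain. On each of them $\sigma$ is given by a continuous formula indexed by $J$, with $Q_i^{-1}$ extended affinely to $\bR^k$. The resulting map $\sigma \colon \bfR_r \to \Omega^k\cM_r$ respects the $\cE_k$-actions, and we let $\tau_r$ be its adjoint. The map $\tau_0$ is the identity of a point, and we proceed by induction.

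Lift $\iota$ to a map $(D_r,S_r) \to (\bfR_r,\bfR_{r-1})$ by centering cubes at the points of $\iota[y,v]$ as follows. In the last $m$ directions, take a side length depending continuously on $y$ for which the projections are disjoint and lie in $\I^m$. In the first $k$ directions, take a constant side length $\delta \leq 1/4$ so small that there is an enclosure with at least two boxes whenever $|v|=1$. Such a $\delta$ exists because the unit sphere is compact. By Lemma \ref{lem:centers} and Proposition \ref{prop:square}, this lift induces a homotopy cocartesian square of cofibrant algebras, to which we apply $L$.

Let $K = [0,1]^k \times D_r$ and $\partial K = (\partial [0,1]^k \times D_r) \cup ([0,1]^k \times S_r)$. As $\Sigma^k (D_r)_+$ is obtained from $\Sigma^k (S_r)_+$ by gluing on $K$ along $\partial K$, it follows that the left square in
\[\begin{tikzcd} \partial K \rar \dar & L\bfR_{r-1} \rar{\tau_{r-1}} \dar & \cM_{r-1} \dar \\ K \rar & L\bfR_r \rar{\tau_r} & \cM_r \end{tikzcd}\]
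is homotopy cocartesian in $\Top$. By (H2) and induction, it suffices to show that the outer rectangle is as well.

Let $N = F_r(\I^m) \times_{\fS_r} (\bR^k)^r$, and let $N' \subset N$ be the subspace where some label lies outside $\I^k$. The subbundle with fiber $([0,1]^k)^r$ and its boundary are deformation retracts of $N$ and $N'$, so the evident map $(N,N') \to (\cM_r,\cM_{r-1})$ is a homotopy cocartesian square. The outer rectangle is its composite with
\[\theta \colon (K,\partial K) \lra (N,N'), \qquad (t,[y,v]) \longmapsto \Big[y,\Big(z+\frac{t-z-v_i/4}{\delta}\Big)_i\Big].\]
Here $\theta(\partial K) \subset N'$ because a point of $\partial[0,1]^k$ lies in no shadow, and for $|v|=1$ no point lies in all $r$ shadows. On fibers, $\theta$ is the restriction of an equivariant affine isomorphism to a compact convex body, and it takes the interior point $(z,0)$ to $(z,\ldots,z)$. Hence $K \to N$ is a homotopy equivalence. So is $\partial K \to N'$, since $\theta(\partial K)$ and $N'$ are both radial deformation retracts of the complement in $N$ of the section $(z,\ldots,z)$.
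\end{proof}

\end{document}
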